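# An elementary proof of the Huang–Wang dimension bound for almost-Fuchsian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wang proved that the limit set of an almost-Fuchsian manifold has Hausdorff dimension less than $1+\lambda_0^2$, where $\lambda_0\in(0,1)$ is the largest principal curvature of its minimal surface. Their proof rests on Smirnov's theorem on quasicircles. We give a short proof that uses one explicit function and its averages over spheres, and obtain the stronger bound $1+2\lambda_0^2/(3-\lambda_0^2)$. We also give short proofs of the other two theorems in their introduction.

## 1. Introduction

Let $M=\mathbb H^3/\Gamma\cong S\times\mathbb R$ be quasi-Fuchsian, where $S$ is a closed oriented surface, and let $\Lambda_\Gamma$ be its limit set. The manifold $M$ is *almost-Fuchsian* if it contains a closed, oriented, incompressible minimal surface $\Sigma$ whose principal curvatures $\pm\lambda$ satisfy $\lambda_0:=\max|\lambda|<1$. As in [HW], we exclude the Fuchsian case $\lambda_0=0$, in which $\Lambda_\Gamma$ is a round circle.

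### Previous results

Huang and Wang [HW, Theorem 1.2] proved
$$\dim_H\Lambda_\Gamma<1+\lambda_0^2. \tag{1}$$
They extend Uhlenbeck's quasi-isometry [U] to the sphere at infinity, bound its dilatation using Epstein's work on the hyperbolic Gauss map [E], and apply Smirnov's theorem [Sm] that a $\kappa$-quasicircle has dimension at most $1+\kappa^2$. I know of no other proof of (1).

For small $\kappa$, Ivrii [I] showed that the optimal bound for quasicircles is $1+c_*\kappa^2+o(\kappa^2)$. Here $c_*\ge0.879$ by [AIPP], and $c_*<1$ by [H]. Using this in place of Smirnov's theorem improves (1) to $1+c_*\lambda_0^2+o(\lambda_0^2)$. In the other direction, Sanders [Sa] proved that $\dim_H\Lambda_\Gamma$ is at least the average of $\sqrt{1+\lambda^2}$ over $\Sigma$.

### What is new

**Theorem A.** *Let $X$ be a complete, connected, immersed minimal surface in $\mathbb H^3$ whose principal curvatures $\pm\lambda$ satisfy $|\lambda|\le\lambda_0$, where $0<\lambda_0<1$. Let $\Lambda$ be its set of accumulation points on the sphere at infinity. Then the upper Minkowski dimension of $\Lambda$, and hence its Hausdorff dimension, is at most*
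$$1+\frac{2\lambda_0^2}{3-\lambda_0^2}.$$

Theorem A implies (1). The subgroup $\pi_1\Sigma$ has finite index in $\Gamma$, since infinite-index subgroups of surface groups are free. It therefore has limit set $\Lambda_\Gamma$. It acts cocompactly on a lift $X$ of $\Sigma$, so $\Lambda=\Lambda_\Gamma$. Finally, $2/(3-\lambda_0^2)<1$.

Both the bound and its proof appear to be new. The proof is all in Section 2. It uses no quasiconformal maps, no Patterson–Sullivan theory and no result of [HW]. Since $2/3<c_*$, the bound cannot follow from any estimate valid for all $\lambda_0$-quasicircles.

Two ideas are borrowed. The normal coordinates of Step 1 are due to Uhlenbeck and Epstein, and we rederive them. The principle that positive supersolutions control the size of limit sets is familiar from Sullivan [Su]; compare also Doyle [D]. Step 3 proves what we need of it directly.

Section 3 records the volume bound [HW, Theorem 1.1], by essentially the original argument. Section 4 gives a simpler proof of the non-foliation theorem [HW, Theorem 1.3]. Neither section is needed for Theorem A.

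## 2. Proof of Theorem A

Passing to the universal cover, we may assume that $X$ is simply connected. Put
$$k=\frac{2\lambda_0^2}{3-\lambda_0^2}\in(0,1).$$

### Step 1. Normal coordinates

Use the hyperboloid model $\mathbb H^3\subset\mathbb R^{3,1}$. Let $\nu$ be a unit normal field on $X$, and define
$$E:X\times\mathbb R\to\mathbb H^3,\qquad E(x,r)=x\cosh r+\nu(x)\sinh r .$$
At a point of $X$, choose an orthonormal coframe $\omega_1,\omega_2$ in which $d\nu=\operatorname{diag}(\lambda,-\lambda)$. Differentiating $E$ shows that the pulled-back metric is
$$dr^2+(\cosh r+\lambda\sinh r)^2\,\omega_1^2+(\cosh r-\lambda\sinh r)^2\,\omega_2^2. \tag{2}$$
This dominates the complete metric $dr^2+(1-\lambda_0)^2g_X$. So $E$ is a local isometry from a complete manifold. It is therefore a covering of $\mathbb H^3$, and hence a diffeomorphism.

We may now regard $r$ as a smooth function on $\mathbb H^3$. Writing primes for $\partial_r$, formula (2) gives
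$$\Delta f(r)=f''+\frac{J'}{J}f',\qquad J=\cosh^2r-\lambda^2\sinh^2r=1+(1-\lambda^2)\sinh^2r. \tag{3}$$

Let $r_0=\operatorname{artanh}\lambda_0$. By (2), the Hessian of $r$ has eigenvalues
$$0\quad\text{and}\quad\frac{\tanh r\pm\lambda}{1\pm\lambda\tanh r}.$$
Thus $|r|$ is convex along geodesics in the region $\{|r|>r_0\}$. It follows that no geodesic can leave the slab
$$N=\{|r|\le r_0\}$$
and return to it, so $N$ is convex. Fix $o\in X$. Every ray from $o$ to a point of $\Lambda$ is a limit of segments with endpoints in $X$, and so lies in $N$.

### Step 2. An explicit supersolution

Put
$$s=1+k,\qquad W=1+(1-k)\sinh^2r,\qquad u=W^{-s/2}.$$
The function $u$ is smooth and positive on $\mathbb H^3$. We claim that
$$\Delta u\le(k^2-1)\,u. \tag{4}$$

By (3),
$$\frac{\Delta u}{u}=\left[\frac{s^2}{4}\frac{W'^2}{W^2}-\frac s2\frac{W''}{W}\right]+\frac s2\cdot\frac{W'\,(W'J-WJ')}{W^2J}.$$
The definitions of $W$ and $J$ give
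$$W'=2(1-k)\sinh r\cosh r,\qquad W'^2=4(W-1)(W-k),$$
$$W''=4W-2s,\qquad W'J-WJ'=2(\lambda^2-k)\sinh r\cosh r.$$
Substituting these, and using $s^2-2s=k^2-1$, we get
$$\frac{\Delta u}{u}=\left[k^2-1-s^2k\,\frac{W-1}{W^2}\right]+s\,\frac{W-1}{W^2}\cdot\frac{2(\lambda^2-k)\cosh^2r}{J}. \tag{5}$$

Our choice of $k$ ensures that $2(\lambda^2-k)\le k(1-\lambda^2)$ whenever $|\lambda|\le\lambda_0$. Also $(1-\lambda^2)\cosh^2r=J-\lambda^2\le J$. So the last fraction in (5) is at most $k$, and hence at most $sk$. Since $W\ge1$, this proves (4).

### Step 3. Averaging over spheres

Use polar coordinates $(R,\theta)$ about $o$, and identify the sphere at infinity with the sphere $S^2$ of directions at $o$. In these coordinates
$$\Delta=\partial_R^2+2\coth R\,\partial_R+(\sinh R)^{-2}\Delta_{S^2}.$$
Let
$$y(R)=\sinh R\int_{S^2}u(R,\theta)\,d\theta .$$
Then $y(0)=0$, and (4) gives
$$y''=\sinh R\int_{S^2}(\Delta u+u)\,d\theta\le k^2y.$$
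So the function $y'\sinh kR-ky\cosh kR$ vanishes at $0$ and is nonincreasing. Hence $y/\sinh kR$ is nonincreasing, and
$$y(R)\le \frac{y'(0)}{k}\sinh kR. \tag{6}$$

Given $0<\varepsilon<1$, choose $R$ with $\sinh R=1/\varepsilon$, and let $\Lambda_\varepsilon$ be the $\varepsilon$-neighbourhood of $\Lambda$ in $S^2$. If $\theta\in\Lambda_\varepsilon$, then the point $(R,\theta)$ is within distance $\varepsilon\sinh R=1$ of a ray from $o$ to $\Lambda$. By Step 1 it satisfies $|r|\le r_0+1$. Thus $u(R,\theta)\ge c$ for some $c>0$ independent of $\varepsilon$. By (6),
$$c\cdot\operatorname{Area}(\Lambda_\varepsilon)\le\varepsilon\,y(R)=O(\varepsilon^{1-k}).$$

A maximal family of disjoint $\varepsilon$-discs centred on $\Lambda$ therefore has $O(\varepsilon^{-1-k})$ members. The concentric discs of radius $2\varepsilon$ cover $\Lambda$. So $\Lambda$ has upper Minkowski dimension at most $1+k$. ∎

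## 3. The volume of the convex core

**Theorem B** ([HW, Theorem 1.1]). *If $M$ is almost-Fuchsian and $\Sigma$ has genus $g$, then the convex core $C(M)$ satisfies*
$$\operatorname{Vol}C(M)\le2\pi(2g-2)\left(\frac{\lambda_0}{1-\lambda_0^2}+\frac12\log\frac{1+\lambda_0}{1-\lambda_0}\right).$$

*Proof.* The closed convex slab $N$ of Step 1 contains the convex hull of $\Lambda_\Gamma$. By the Gauss equation and Gauss–Bonnet,
$$\operatorname{Area}\Sigma\le\int_\Sigma(1+\lambda^2)=2\pi(2g-2).$$
Since $J\le\cosh^2r$,
$$\operatorname{Vol}C(M)\le\int_\Sigma\int_{-r_0}^{r_0}J\,dr\,dA\le2\pi(2g-2)(\sinh r_0\cosh r_0+r_0).$$
Now substitute $\tanh r_0=\lambda_0$. ∎

## 4. A manifold with no constant mean curvature foliation

**Theorem C** ([HW, Theorem 1.3]). *There is a quasi-Fuchsian manifold that has no foliation by closed surfaces of constant mean curvature.*

The constant may depend on the leaf. We keep the four-disc configuration of [W] and [HW]. One explicit tube replaces the existence theorems of Gomes and López used there, and a winding number replaces the discussion of the shape of the leaves.

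We use two classical tools.

- **The measurable Riemann mapping theorem** [AB]. Every Beltrami coefficient $\mu$ with $\|\mu\|_\infty<1$ is that of a unique quasiconformal homeomorphism of the sphere with prescribed distinct values at three points. If $\sup_n\|\mu_n\|_\infty<1$ and $\mu_n\to\mu$ almost everywhere, these normalized homeomorphisms converge uniformly.
- **Local Reeb stability** [CC]. A compact leaf with trivial holonomy has arbitrarily small neighbourhoods that are foliated as products.

We work in the upper half-space model. For a function $\psi$, write $H_\psi=\operatorname{div}(\nabla\psi/|\nabla\psi|)$ for the mean curvature of its level sets. For a closed round disc $D\subset\widehat{\mathbb C}$, let $\rho_D$ be the signed distance to the geodesic plane spanning $\partial D$, positive on the side of $D$. Then $H_{\rho_D}=2\tanh\rho_D$.

### The tube

Let $\ell$ be the geodesic from $0$ to $\infty$. Let $a$ be the distance to $\ell$, and let $b$ be the logarithm of the Euclidean norm. The hyperbolic metric is $da^2+\cosh^2a\,db^2+\sinh^2a\,d\theta^2$. Put
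$$G=2-\cos4b-a,\qquad K=\{G\ge0\}.$$
The solid tube $K$ contains $\ell$ and lies within distance $3$ of it. On the circle $\partial K\cap\{b=0\}$ we have $a=1$ and
$$H_G=\frac{16}{\cosh^21}-\tanh1-\coth1>1.$$
Fix $\delta\in(0,\tfrac12)$ such that $H_G>1$ on $\partial K\cap\{|b|\le2\delta\}$. Let
$$D_1=\{|z|\le e^{-\delta}\},\qquad D_2=\{|z|\ge e^{\delta}\}\cup\{\infty\}.$$
The corresponding planes are $\{b=-\delta\}$ and $\{b=\delta\}$. The function $b$ is $1$-Lipschitz and is arclength on $\ell$. Hence
$$\max(\rho_{D_1},\rho_{D_2})\ge-\delta\quad\text{on }\ell, \tag{7}$$
$$H_G>1\quad\text{on }\partial K\cap\{\rho_{D_1}\le\delta,\ \rho_{D_2}\le\delta\}. \tag{8}$$

### The group

For small $\alpha>0$, the Möbius map
$$T(w)=\frac{e^{i\alpha}-we^{-i\alpha}}{1-w}$$
sends $0$ and $\infty$ to $e^{i\alpha}$ and $e^{-i\alpha}$, and sends the unit circle to $\mathbb R\cup\{\infty\}$. As $\alpha\to0$, it tends to $1$ uniformly on $D_1\cup D_2$. Let $\beta$ be the arc $\{e^{i\theta}:\alpha\le\theta\le2\pi-\alpha\}$. We can therefore fix $\alpha<\pi/2$ so small that the compact sets
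$$Y_-=D_1\cup[0,\infty]\cup D_2,\qquad Y_+=TD_1\cup\beta\cup TD_2$$
are disjoint.

In the coordinate $\log z$, the complement of $Y_-$ is an open rectangle. So some smooth Jordan curve separates $Y_-$ from $Y_+$. Let $f$ be an orientation-preserving diffeomorphism of the sphere taking the unit circle to this curve, and let $\mu$ be its Beltrami coefficient.

Let $F_n$ be a Fuchsian surface group of genus $n$ whose fundamental polygon $P_n$ is the regular $4n$-gon centred at $0$ in the unit disc. The inradius of $P_n$ is $\operatorname{arcosh}\cot\frac{\pi}{4n}$, which tends to infinity. Let $\mu_n$ be the $F_n$-invariant Beltrami coefficient that equals $\mu$ on $P_n$ and on its reflection in the unit circle. Then $\|\mu_n\|_\infty\le\|\mu\|_\infty<1$, and $\mu_n\to\mu$ almost everywhere.

The solutions $f_n$, normalized to agree with $f$ at three points, thus converge uniformly to $f$, and their inverses converge uniformly to $f^{-1}$. For large $n$, the quasi-Fuchsian group $\Gamma=f_nF_nf_n^{-1}$ therefore has domains of discontinuity
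$$\Omega_-\supset Y_-,\qquad \Omega_+\supset Y_+ .$$

### Proof of Theorem C

Suppose that $M=\mathbb H^3/\Gamma$ is foliated by closed surfaces of constant mean curvature.

The leaves are two-sided, because $M\cong S\times\mathbb R$ embeds in $\mathbb R^3$. Their holonomy is trivial: otherwise, iterating a holonomy map or its inverse would make a compact leaf meet a compact transversal infinitely often. By Reeb stability, $M$ fibres over a connected noncompact $1$-manifold with the leaves as fibres. So $M\cong L\times\mathbb R$, with leaves $L\times\{t\}$.

Let $\tau:\mathbb H^3\cong\widetilde L\times\mathbb R\to\mathbb R$ be the lifted projection. It has no local extrema, and each set $\{\tau>t\}$ is simply connected. The two ends of $M$ are compactified by $\Omega_\pm/\Gamma$. So, after a change of sign if necessary, $\tau\to\pm\infty$ at the points of $\Omega_\pm$.

Let $L_t=\{\tau=t\}$, let $\nu$ be its unit normal pointing into $\{\tau>t\}$, and let $h(t)=\operatorname{div}_{L_t}\nu$ be its mean curvature. Suppose that a function $\psi$ attains its maximum over $\{\tau\le t\}$ at a point $q$, and that $\psi$ is smooth near $q$ with $\nabla\psi(q)\ne0$. Then $q\in L_t$ and $\nabla\psi=|\nabla\psi|\nu$ at $q$. At that point $0\ge\Delta_{L_t}\psi=|\nabla\psi|\,(H_\psi-h(t))$, so
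$$H_\psi(q)\le h(t). \tag{9}$$

If $D\subset\Omega_+$, then $\rho_D$ tends to $-\infty$ at every ideal point of $\{\tau\le t\}$, and so attains a maximum on that set. Applying (9), and then the same argument with $-\tau$ in place of $\tau$, gives
$$2\tanh\rho_D(p)\le h(t)\qquad\text{if }D\subset\Omega_+\text{ and }\tau(p)\le t, \tag{10}$$
$$2\tanh\rho_D(p)\le-h(t)\qquad\text{if }D\subset\Omega_-\text{ and }\tau(p)\ge t. \tag{11}$$

Both ends of $\ell$ lie in $\Omega_-$, so $t_1=\max_\ell\tau$ exists. Applying (7) and (11) at a point where it is attained gives
$$h(t)\le2\tanh\delta<1\qquad\text{for all }t\le t_1. \tag{12}$$

Next, *the geodesic $T\ell$ meets $\{\tau\le t_1\}$.* Suppose not. Cut off its two ends at a small Euclidean height, and join the cut points by a path running close to $\beta\subset\Omega_+$. This gives a loop in $\{\tau>t_1\}$ that winds once around $\ell$. That is impossible, since $\{\tau>t_1\}$ is simply connected and disjoint from $\ell$.

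The only ideal points of $TK$ are $e^{\pm i\alpha}\in\Omega_+$. So $\tau$ attains a minimum $t_2$ on $TK$, necessarily at a point $q\in\partial(TK)$. Since $T\ell\subset TK$, we have $t_2\le t_1$. By (10) and (12),
$$\rho_{TD_1}(q)\le\delta,\qquad\rho_{TD_2}(q)\le\delta.$$
By (8), the function $\psi=G\circ T^{-1}$ therefore satisfies $H_\psi(q)>1$.

On the other hand, $\tau>t_2$ in the interior of $TK$. So $\psi\le0=\psi(q)$ on $\{\tau\le t_2\}$. Now (9) gives $h(t_2)>1$, which contradicts (12). ∎
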